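# The C-bracket is the second derivative of a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deser and Stasheff showed that the C-bracket of double field theory is the skew-symmetrized derived bracket of the Hamiltonian $\mu=\xi^ap_a+\xi^*_a\tilde p^a$. We show that their theorem is the elementary rule
$$\tfrac12(\theta P)''=\theta'P'+\tfrac12\theta P''\qquad\text{when }\theta''=0.$$
The first term is the Lie bracket on the doubled space, and the second is the correction that turns it into the C-bracket. The proof has no cases and never computes the Dorfman bracket. It covers both the original setting and the later one with independent doubled coordinates.

## 1. Known proofs and what is new

The C-bracket is due to Siegel [11]. Hull and Zwiebach [8] related it to Courant brackets, which Roytenberg [10] had described as derived brackets in the sense of Kosmann-Schwarzbach.

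Deser and Stasheff [6, Theorem 3] proved that the C-bracket is itself a skew-symmetrized derived bracket. They split each argument into a vector and a form, and treat the four resulting cases in components.

The simplest proof I know of is the $O(d,d)$-covariant version of that calculation. It belongs to the formulation of Deser and Sämann [4], [5, §5]; see also [7] and [2, §2.2.2]. One computes $\{\mu,u\}$, then the Dorfman bracket $\{\{\mu,u\},v\}$, and finally skew-symmetrizes and collects terms. Section 5 writes it out for comparison.

To my knowledge, two things here are new.

1. **The proof in Section 3.** It replaces those three stages by one use of the ungraded product rule for a second derivative.
2. **The lemma in Section 4.** The calculation in [6] uses, without comment, that the momenta Poisson-commute with the odd coordinates. This fails for a general Lie bialgebroid. We show that it follows from the standing hypothesis of [6], so the theorem holds as stated there.

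The ingredients are standard. Evaluating derived brackets on coinciding even arguments is a device used by Voronov [13] and Bering [1]. Product rules for iterated brackets appear in the work of Keller and Waldmann [9]. The observation made here is that, after passing to an even argument, the product rule for $\mu$ is already the C-bracket, term by term.

## 2. Statement

Let $\mathcal P$ be a supercommutative real algebra with an even Poisson bracket. Thus
$$\{FG,H\}=F\{G,H\}+(-1)^{|G||H|}\{F,H\}G. \tag{1}$$
Suppose we are given a subalgebra $R$ of even elements (the fields), odd elements $\theta^I$, and even elements $P_I$ (the momenta), such that
$$\{R,R\}=\{R,\theta^I\}=0,\qquad \{\theta^I,\theta^J\}=\eta^{IJ},\qquad \{P_I,R\}\subseteq R. \tag{2}$$
Here $1\le I,J\le 2d$, and $\eta$ is the constant $O(d,d)$ metric, which raises and lowers indices. Repeated indices are summed.

A *section* is an element $u=u_I\theta^I$ with $u_I\in R$. For sections $u,v$, the relations (2) say that
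$$\{\theta^I,u\}=u^I,\qquad \{R,u\}=0,\qquad \{u,v\}=u_Kv^K.$$
Put
$$\partial_I=\{P_I,\cdot\,\},\qquad \mu=\theta^IP_I,\qquad u\circ v=\{\{\mu,u\},v\}.$$
The C-bracket, as defined in [6, §3.2], is
$$[u,v]_C=\theta^I\Big(u^K\partial_Kv_I-v^K\partial_Ku_I-\tfrac12\big(u^K\partial_Iv_K-v^K\partial_Iu_K\big)\Big). \tag{3}$$

In the notation of [6],
$$\theta^I=(\xi^a,\xi^*_a),\qquad P_I=(p_a,\tilde p^a),\qquad \partial_I=(\partial_a,\tilde\partial^a),$$
and the lift of a vector plus a form, $X+\omega$, is the section $X^a\xi_a^*+\omega_a\xi^a$.

**Theorem.** *For all sections $u,v$,*
$$\tfrac12(u\circ v-v\circ u)=u^I\partial_Iv-v^I\partial_Iu+\tfrac12\theta^I\big(\{\partial_Iu,v\}-\{\partial_Iv,u\}\big). \tag{4}$$
*In particular, if $\partial_I\theta^J=0$, then*
$$\tfrac12(u\circ v-v\circ u)=[u,v]_C.$$

Neither the strong constraint nor the equation $\{\mu,\mu\}=0$ is assumed.

## 3. Proof

Adjoin two odd constants $\alpha,\beta$ to $\mathcal P$, and put
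$$F'=\{F,u\}\alpha+\{F,v\}\beta\quad(F\in\mathcal P),\qquad \alpha'=\beta'=0.$$
This is the bracket with the *even* element $u\alpha+v\beta$, so it obeys the ordinary product rule. (Moving $\alpha$ or $\beta$ past $G$ cancels the sign in (1).) Applying the definition twice gives
$$F''=\big(\{\{F,u\},v\}-\{\{F,v\},u\}\big)\,\beta\alpha. \tag{5}$$
In particular $(\theta^I)''=0$, since $\{u^I,v\}=\{v^I,u\}=0$. The product rule for $\mu=\theta^IP_I$ therefore reads
$$\boxed{\ \tfrac12\mu''=P_I'\,(\theta^I)'+\tfrac12\,\theta^IP_I''\ } \tag{6}$$
Here $P_I'=(\partial_Iu)\alpha+(\partial_Iv)\beta$ and $(\theta^I)'=u^I\alpha+v^I\beta$, while $\mu''$ and $P_I''$ are given by (5). So the coefficient of $\beta\alpha$ in (6) is (4).

If $\partial_I\theta^J=0$, then $\partial_I$ acts only on the coefficients of a section, and $\{\partial_Iu,v\}=v^K\partial_Iu_K$. The right side of (4) is then the definition (3). ∎

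## 4. The theorem at full strength

Double fields have been realized in two ways in this context. The theorem applies to both.

### Independent doubled coordinates

In [4, 5], $R$ is the algebra of smooth functions of $2d$ independent coordinates $x^I=(x^a,\tilde x_a)$, and $(x^I,P_I,\theta^I)$ are Darboux coordinates. Both (2) and $\partial_I\theta^J=0$ hold by definition. The theorem thus gives the C-bracket for arbitrary dependence on $x$ and $\tilde x$.

### The setting of Deser and Stasheff

Let $(A,A^*)$ be a Lie bialgebroid over $M$. In [6] one takes $A=TM$, but we do not need this. Work on a chart $U$ with coordinates $z^j$ and dual frames of $A$ and $A^*$. Write $\rho_a^j,\ \rho^{aj}$ for the two anchors and $f^c_{ab},\ Q_c^{ab}$ for the structure functions.

Let $\mathcal P$ be the algebra of functions on $T^*\Pi A$ over $U$, with Darboux coordinates $(z^j,\xi^a,z^*_j,\xi^*_a)$, and let $R=C^\infty(U)$. We have $\{\xi^a,\xi_b^*\}=\delta^a_b$ and $\{z_j^*,z^k\}=\pm\delta_j^k$, where either sign convention is allowed. The momenta of [6] are
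$$p_a=\rho_a^jz_j^*-\tfrac12f^c_{ab}\,\xi^b\xi^*_c,\qquad 
\tilde p^a=\rho^{aj}z_j^*+\tfrac12Q_c^{ab}\,\xi^c\xi^*_b. \tag{7}$$
The derivatives of fields are $\partial_a=\{p_a,\cdot\,\}$ and $\tilde\partial^a=\{\tilde p^a,\cdot\,\}$, as used in [6] and stated explicitly in [3, §2.3]. The relations (2) hold, so (4) holds for every Lie bialgebroid, in every frame.

The standing hypothesis of [6, §4.1] is that the momenta have conjugate coordinates:
$$\{p_a,x^b\}=\delta_a^b,\qquad \{\tilde p^a,\tilde x_b\}=\delta^a_b. \tag{8}$$
Each of $x^b,\tilde x_b$ is a function on $U$, possibly plus even terms containing $\xi,\xi^*$.

**Lemma.** *If (8) holds, then $f=Q=0$, and hence $\partial_I\theta^J=0$.*

*Proof.* The even derivation $\{p_a,\cdot\,\}$ preserves the ideal generated by the odd coordinates. Let $y^b\in C^\infty(U)$ be $x^b$ with those coordinates set to zero. Reducing (8) modulo the ideal gives
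$$\rho_a^j\,\frac{\partial y^b}{\partial z^j}=\pm\delta_a^b.$$
In terms of the Lie algebroid differential, this says $\xi^b=\pm d_Ay^b$. Therefore
$$-\tfrac12f^b_{ac}\,\xi^a\xi^c=d_A\xi^b=\pm d_A^2y^b=0,$$
so $f=0$. The same argument with $\tilde x_b$ and $d_{A^*}$ gives $Q=0$. The momenta (7) then involve only $z$ and $z^*$, so they Poisson-commute with $\xi$ and $\xi^*$. ∎

The theorem now gives the original statement.

**Corollary** ([6, Theorem 3]). *In the setting (7)–(8), let $\Sigma^1,\Sigma^2$ be the lifts to $T^*\Pi A$ of two sections of $A\oplus A^*$, and let*
$$\Sigma^1\circ\Sigma^2=\big\{\{\xi^ap_a+\xi_a^*\tilde p^a,\Sigma^1\},\Sigma^2\big\}.$$
*Then*
$$[\Sigma^1,\Sigma^2]_C=\tfrac12\big(\Sigma^1\circ\Sigma^2-\Sigma^2\circ\Sigma^1\big).$$

**Remark (sharpness).** Hypothesis (8) can be weakened to $f=Q=0$, and no further. Formula (3) vanishes on sections with constant coefficients, whereas (7) gives
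$$\xi_a^*\circ\xi_b^*=f^c_{ab}\,\xi_c^*,\qquad \xi^a\circ\xi^b=Q_c^{ab}\,\xi^c,$$
both skew in $a,b$. So if conjugate coordinates are dispensed with, as in [3, §2.3], the componentwise identity holds exactly when $f=Q=0$. In general the correct statement is (4), in which $\partial_I$ also differentiates the frame. Its right side has the familiar form of the bracket attached to a metric connection [12, §2].

## 5. Comparison with the covariant calculation

Written out, the covariant proof goes as follows. Given $\partial_I\theta^J=0$, a first expansion by the graded Leibniz rule yields
$$\{\mu,u\}=u^IP_I+\theta^I\theta^K\partial_Iu_K.$$
A second graded expansion yields the Dorfman bracket,
$$
\begin{aligned}
u\circ v&=u^I\{P_I,v\}+\{\theta^I\theta^K,v\}\,\partial_Iu_K\\
&=u^I(\partial_Iv_K)\theta^K+(\theta^Iv^K-v^I\theta^K)\,\partial_Iu_K.
\end{aligned}
$$
One then exchanges $u$ and $v$, subtracts, relabels indices, and merges the six resulting terms into the four of (3).

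That calculation is already short, so the saving is in steps rather than pages. At the cost of two odd constants, Section 3 removes the following.

- **Both intermediate formulas.** Neither $\{\mu,u\}$ nor $u\circ v$ is expanded.
- **The graded expansions.** The derivation used is even, and the only sign needed to read off (6) is $\alpha\beta=-\beta\alpha$.
- **The collection of terms.** Each of the four terms of (3) appears exactly once, with its final coefficient.

Identity (6) also explains those coefficients. In the direct calculation, the weights $1$ and $\tfrac12$ appear only at the end, because some terms occur twice and others once. In (6) they are the binomial coefficients in $(\theta P)''=2\theta'P'+\theta P''$, divided by two.

The lemma of Section 4 plays no part in this comparison. The earlier proofs also use its conclusion, either tacitly or as a defining relation.
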